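\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{Exact rates of convergence of the Neumann series of Bessel functions for the one-dimensional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of $-y''+q(x)y=\omega^2y$ admit Neumann series of Bessel functions which converge uniformly in $\omega\in\mathbb R$. For an arbitrary integrable complex potential we give necessary and sufficient conditions for algebraic, subexponential and geometric convergence. If $q^{(p)}$ is a finite measure, the error after $N$ terms is $O(N^{-p}(N+|\omega|)^{-1})$, and for $p\ge1$ this bound is attained. The exact geometric rate is given by the largest Bernstein ellipse in which $q$ is meromorphic with trivial monodromy. Thus some poles of the potential have no effect on the rate.
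\end{abstract}

\section{Introduction}

Let $q\in L_1(0,b)$ be complex valued and let $h,\omega\in\mathbb C$. Denote by $c(\omega,x)$ and $s(\omega,x)$ the solutions of
\begin{equation}\label{SL}
-y''+q(x)y=\omega^2y
\end{equation}
with the Cauchy data $(1,h)$ and $(0,\omega)$ at the origin. Kravchenko, Navarro and Torba \cite{KNT} expanded them in Neumann series of Bessel functions (NSBF). For $\psi=c+is$ the expansion reads
\[
\psi(\omega,x)=e^{i\omega x}+2\sum_{n=0}^\infty i^n\beta_n(x)j_n(\omega x),
\]
where $j_n$ are the spherical Bessel functions. Put
\[
\Delta_N(\omega,x)=2\sum_{n>N}i^n\beta_n(x)j_n(\omega x),\qquad
\E_N=\sup_{\omega\in\mathbb R}|\Delta_N(\omega,b)|.
\]
The truncation errors of $c$ and $is$ are the even and odd parts of $\Delta_N$ in $\omega$. The main theorem of \cite{KNT}, Theorem 4.1, gives $\E_N=O(N^{-p-1/2})$ for $q\in C^{p}[0,b]$.

In this paper we determine the true rate of decay of $\E_N$. If $q^{(p)}$ is a finite measure (for $p=0$, if $q\in L_1$), then
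\begin{equation}\label{intro1}
|\Delta_N(\omega,x)|\le \frac{Ce^{|\im\omega|x}}{N^p\,(N+|\omega|x)},
\end{equation}
and a jump of $q^{(p-1)}$ makes this bound exact (Theorem \ref{ThUpper}, Proposition \ref{PrSharp}). For any $q$ and $\alpha>0$, we have $\E_N=O(N^{-\alpha})$ if and only if the same bound holds for an explicit expression linear in $q$ (Theorem \ref{ThAlg}). Between the algebraic and the geometric scales, $\E_N$ has the same exponent as the best polynomial approximation of $q$ (Theorem \ref{ThSub}). On the geometric scale the answer is nonlinear:
\begin{equation}\label{intro2}
\limsup_{N\to\infty}\E_N^{1/N}=1/\rho_*,
\end{equation}
where $\rho_*$ is the parameter of the largest ellipse with foci $0$ and $b$ in which $q$ and all solutions of \eqref{SL}, for all $\omega$, are meromorphic (Theorem \ref{ThGeo}).

Earlier estimates bound the error by a norm of the Fourier--Legendre remainder of the transmutation kernel. The uniform norm was used in \cite{KNT} and the $L_2$ norm in \cite{KT18}. The best rate known to us is $O(N^{-p-1})$ for $q\in W_2^p$, with no decay in $\omega$; it is contained in a recent result of Kravchenko and Torba for quadratic pencils \cite[Theorem 4.2]{KT26}. The $L_2$ method cannot give \eqref{intro1}, see Example \ref{ExStep}. For $q\in C^1$, a modified series with error $\varepsilon_N|\omega|^{-2}$ was constructed in \cite{KT17}, whereas \eqref{intro1} concerns the original series. The representation was extended to distributional potentials in \cite{VB}. A partial converse, stated in terms of the kernel, is \cite[Theorem 3.6]{KNT}. We know of no earlier criterion for a given rate. The faster than geometric bounds of \cite[Proposition 4.4]{KNT} and \cite{KT26} concern bounded sets of $\omega$.

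Several ideas below come from inverse spectral theory. Poles with trivial monodromy were described by Duistermaat and Gr\"unbaum \cite{DG}. Ishkin \cite{Ishkin} related trivial monodromy along a convex contour to meromorphic continuation of the potential, and one step in our proof of \eqref{intro2} is close to this in spirit. The function $r$ of Section \ref{SecGL} is an analogue of Simon's $A$-function \cite{Simon}, and the Liouville argument there is modelled on \cite{Ben}. A similar difference between subexponential and exponential scales is known for the spectral gaps of Hill operators \cite{DM,Po}.

Section \ref{SecPre} fixes the notation. Section \ref{SecLin} contains two estimates for Fourier transforms, which are applied to algebraic rates in Section \ref{SecAlg}. In Section \ref{SecGL} we derive an equation of Gelfand--Levitan type, and in Section \ref{SecGeo} we use it for geometric and subexponential rates. Section \ref{SecEx} gives examples.

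\section{The transmutation kernel and polynomial approximation}\label{SecPre}

Put $Q(u)=h+\int_0^uq$. Let $K(x,t)$ be the transmutation kernel of \cite{KNT}, and let $G(u,v)=2K(u+v,u-v)$ for $u,v\ge0$, $u+v\le b$. The integral equation for $K$ (see \cite{Mar,KNT}, and \cite{Campos} for integrable $q$) takes the form $G=Q+\V_qG$, where $Q=Q(u)$ and
\[
(\V_qF)(u,v)=\int_0^u\!\!\int_0^v q(\xi+\eta)F(\xi,\eta)\,d\eta\,d\xi .
\]
Hence
\begin{equation}\label{Picard}
G=\sum_{j\ge0}\V_q^jQ,\qquad |\V_q^jQ|\le\|Q\|_\infty\frac{(u\|q\|_1)^j}{j!}.
\end{equation}
The function $g_x(u)=G(u,x-u)$, $0\le u\le x$, is absolutely continuous, $g_x(x)=Q(x)$, and
\begin{equation}\label{rep}
\psi(\omega,x)=e^{i\omega x}+\int_0^xg_x(u)e^{i\omega(2u-x)}\,du .
\end{equation}
The coefficients $\beta_n$ are defined by the Legendre series $g_x(u)=\frac2x\sum\beta_n(x)P_n(2u/x-1)$.

Scaling $[0,x]$ to $[0,1]$ replaces $Q(u)$, $g_x(u)$, $\omega$ by $xQ(xu)$, $xg_x(xu)$, $x\omega$, and leaves $\beta_n$ and $\Delta_N$ unchanged. So in the proofs we take $b=1$ and write $g=g_1$. On $[0,1]$, let $S_N$ be the orthogonal projection onto polynomials of degree at most $N$, and let $E_N(f)_l$ be the distance in $L_l$ from $f$ to these polynomials. Put
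\[
\|f\|_{BV}=|f(0)|+\Var f,\qquad \F f(\omega)=\int_0^1f(u)e^{i\omega(2u-1)}\,du .
\]
Since $\F[P_n(2u-1)]=i^nj_n$, we have
\begin{equation}\label{DeltaF}
\Delta_N(\cdot,1)=\F(g-S_Ng).
\end{equation}

We use the inequalities of Markov, Bernstein, Nikolskii and Jackson \cite{DL,DT}. If $\deg U\le N$, $N\ge1$ and $l\in\{1,2,\infty\}$, then
\begin{gather}
\|U'\|_l\le CN^2\|U\|_l,\quad \|\sqrt{u(1-u)}\,U'\|_l\le CN\|U\|_l,\quad \|U\|_\infty\le CN^{2/l}\|U\|_l,\label{poly}\\
E_N(f)_1\le CN^{-1}E_{N-1}(f')_1,\qquad E_N(f)_1\le CN^{-1}\Var f.\label{Jackson}
\end{gather}

\begin{lemma}\label{LemVP}
For $f\in AC[0,1]$ and $n\ge1$ there is a polynomial $f_n$ of degree at most $2n$ with $\|f_n\|_{BV}\le C\|f\|_{BV}$ and $\|f-f_n\|_1\le Cn^{-1}\Var f$. If $\sigma>1$ and $E_k(f)_1\le Bk^{-\sigma}$ for all $k\ge n$, then also $\|f-f_n\|_1\le C_\sigma Bn^{-\sigma}$.
\end{lemma}

\begin{proof}
Put $u=(1+\cos\theta)/2$. Define $f_n$ by multiplying the $k$th Fourier coefficient of $f$ by $\zeta(k/n)$, where $\zeta$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. This is a convolution with a kernel $\kappa_n$ such that $\int|\kappa_n(t)|(1+n|t|)\,dt\le C$, which gives the first two bounds.

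The map $f\mapsto f_n$ reproduces polynomials of degree at most $n$. It is uniformly bounded in the norm $\int_0^\pi|f|(\sin\theta+1/n)\,d\theta$, because
\[
|\sin\theta|+1/n\le(|\sin\theta'|+1/n)(1+n|\theta-\theta'|).
\]
Let $U_k$ be a best $L_1$ approximant of $f$ of degree $k$. The last inequality in \eqref{poly} gives $\int_0^\pi|U|\,d\theta\le CN\|U\|_1$ for $\deg U\le N$. Summing $U_{2k}-U_k$ over $k=n,2n,4n,\dots$, we get $\int_0^\pi|f-U_n|\,d\theta\le C_\sigma Bn^{1-\sigma}$. So the weighted norm of $f-U_n$ is at most $C_\sigma Bn^{-\sigma}$, and the third bound follows.
\end{proof}

\section{The Fourier transform of the Fourier--Legendre remainder}\label{SecLin}

\begin{theorem}\label{ThLin}
There is an absolute constant $C$ such that for all $f\in AC[0,1]$, $N\ge1$ and $\omega\in\mathbb C$,
\[
|\F(f-S_Nf)(\omega)|\le\frac{Ce^{|\im\omega|}}{N+|\omega|}\,E_{N-1}(f')_1 .
\]
\end{theorem}

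\begin{proof}
The function $\F(f-S_Nf)$ and its product with $\omega$ have exponential type at most $1$. By the Phragm\'en--Lindel\"of principle and complex conjugation we may assume $\omega>0$. Subtracting a polynomial from $f$, we may replace $E_{N-1}(f')_1$ by $\|f'\|_1$. Write $y=2u-1$, $j_n=j_n(\omega)$, and
\[
X(y)=\sum_{n>N}i^nj_n\,\bigl(P_{n+1}(y)-P_{n-1}(y)\bigr).
\]
Then $X(\pm1)=0$, and $X'=\sum_{n>N}i^n(2n+1)j_nP_n$ is the Legendre remainder of $e^{i\omega y}$. Hence $\F(f-S_Nf)=-\frac12\int_0^1f'X\,du$, and it suffices to show that $|X|\le C/(N+\omega)$.

The relation $(2n+1)j_n=\omega(j_{n-1}+j_{n+1})$ gives
\begin{align*}
X'-i\omega X&=i^{N+1}\omega\,(j_NP_{N+1}+ij_{N+1}P_N)\\
&=\tfrac12i^{N+1}\omega\sum_\pm(j_N\pm j_{N+1})(P_{N+1}\pm iP_N).
\end{align*}
Put $I_\pm(y)=\int_{-1}^ye^{-i\omega t}(P_{N+1}\pm iP_N)(t)\,dt$. Since $|I_\pm(1)|=2|j_N\mp j_{N+1}|$, integration of the equation yields $|X|\le\frac\omega2\|I_+\|_\infty\|I_-\|_\infty$. With $\nu=N+1$, it remains to prove that
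\begin{equation}\label{goal}
\|I_+\|_\infty\|I_-\|_\infty\le C(\nu+\omega)^{-2}.
\end{equation}

We use the Stieltjes integral \cite[\S\S4.9, 8.5]{Sz}
\[
P_n(\cos\theta)=\frac2\pi\im\int_0^1\frac{t^ne^{i(n+1)\theta}\,dt}{\sqrt{1-t}\,\sqrt{1-te^{2i\theta}}},\qquad0<\theta<\pi .
\]
It shows that $I_\pm(y)=\nu^{-1/2}\sum_{\epsilon=\pm1}\int_{\arccos y}^\pi e^{i\Phi_\epsilon}a_{\pm,\epsilon}\,d\theta$, where
\[
\Phi_\epsilon=\epsilon\nu\theta-\omega\cos\theta,\qquad
a_{\pm,\epsilon}(\theta)=\frac{\epsilon\sqrt\nu}{\pi i}\int_0^1\frac{t^N(te^{i\epsilon\theta}\pm i)\sin\theta}{\sqrt{1-t}\,\sqrt{1-te^{2i\epsilon\theta}}}\,dt .
\]
As $|1-te^{2i\theta}|\ge\sin\theta$, we have
\begin{equation}\label{ampl}
|a_{\pm,\epsilon}|\le C(\sin\theta)^{1/2},\quad|a_{\pm,\epsilon}'|\le C(\sin\theta)^{-1/2},\quad|a_{+,-1}(\pi/2)|\le C/\nu .
\end{equation}
The last bound holds because $te^{-i\pi/2}+i=i(1-t)$.

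Split all integrals at $\pi/2$, so that $\Phi_\epsilon'=\epsilon\nu+\omega\sin\theta$ is monotone. By van der Corput's lemma \cite[Ch.~VIII]{St}, on an interval of length $\ell$,
\[
\Bigl|\int e^{i\Phi}a\Bigr|\le C[a]\,m,\qquad m=\min\bigl\{\ell,\ (\inf|\Phi'|)^{-1},\ (\inf|\Phi''|)^{-1/2}\bigr\},
\]
where $[a]=\sup|a|+\int|a'|$. We distinguish three cases.

\emph{Case $\omega\le\nu/2$.} Here $|\Phi_\epsilon'|\ge\nu/2$, so $\|I_\pm\|_\infty\le C\nu^{-3/2}$.

\emph{Case $\omega\ge2\nu$.} Let $\eta=\max\{3\nu/(2\omega),1/\nu\}\le3/4$. Where $\sin\theta\ge\eta$ we have $|\Phi_\epsilon'|\ge\frac13\omega\sin\theta$. A dyadic decomposition in $\sin\theta$ bounds the contribution of this set by $C(\nu\eta)^{-1/2}/\omega\le C/\omega$.

Now consider the set $\sin\theta\le\eta$. If $\eta=3\nu/(2\omega)$, then $|\Phi_\epsilon''|\ge\omega/2$ there, and it contributes at most $C(\eta/(\nu\omega))^{1/2}\le C/\omega$. If $\eta=1/\nu$, it corresponds to two intervals of length at most $\nu^{-2}$ in the original variable. Since $|P_n|\le1$ and $|P_n'|\le\nu^2$ for $n\le\nu$, one integration by parts again gives $C/\omega$. Thus $\|I_\pm\|_\infty\le C/\omega$.

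\emph{Case $\nu/2\le\omega\le2\nu$.} The terms with $\epsilon=1$ are $O(\nu^{-3/2})$. For $\epsilon=-1$ put
\[
d=\max\{\nu^{-1/3},|1-\nu/\omega|^{1/2}\}\le1,\qquad\xi=|\cos\theta|.
\]
Then $\nu d^3\ge1$, $|\Phi''|=\omega\xi$, and $\Phi'/\omega=(1-\nu/\omega)-(1-\sin\theta)$ with $\xi^2/2\le1-\sin\theta\le\xi^2$.

On $\xi\le d/2$, either $|\Phi'|\ge\frac34\omega d^2$ or the length is $O(d)$ with $\nu d^3=1$. On $d/2\le\xi\le2d$ we have $|\Phi''|\ge\omega d/2$. On both sets, therefore, $m\le C(\nu d)^{-1/2}$, and $[a_{+,-1}]\le Cd$ by \eqref{ampl}. On $2^kd\le\xi\le2^{k+1}d$, $k\ge1$, we have $|\Phi'|\ge\omega\xi^2/4$. Hence $m\le C4^{-k}/(\nu d^2)$ and $[a_{+,-1}]\le C2^kd$. On every piece $[a_{-,-1}]\le C$. Summing and using $\nu d^3\ge1$, we get
\[
\|I_-\|_\infty\le C\nu^{-1}d^{-1/2},\qquad\|I_+\|_\infty\le C\nu^{-1}d^{1/2}.
\]
This proves \eqref{goal} in all three cases.
\end{proof}

The converse theorems need an estimate in the opposite direction.

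\begin{lemma}\label{LemInv}
Let $\deg U\le N$, $N\ge1$, and $M=\sup_{\mathbb R}|\F U|$. Then $\|U\|_2\le CNM$ and $\|U\|_1\le CN^{2/3}M$.
\end{lemma}

\begin{proof}
Extend $U$ by zero, and let $U_\varepsilon(u)$ be its mean over $[u-\varepsilon,u+\varepsilon]$. Plancherel's theorem gives $\|U_\varepsilon\|_2\le C\varepsilon^{-1/2}M$. For $\varepsilon=c_0N^{-2}$ with $c_0$ small, \eqref{poly} gives
\[
\|U-U_\varepsilon\|_2\le C(\varepsilon\|U'\|_2+\varepsilon^{1/2}\|U\|_\infty)\le\tfrac12\|U\|_2 .
\]
This proves the first inequality.

Now take $\delta=N^{-2/3}/4$ and $\varepsilon=c_0N^{-4/3}$. In $L_1(\delta,1-\delta)$, the norm of $U-U_\varepsilon$ is at most $C\varepsilon N\delta^{-1/2}\|U\|_1\le\frac12\|U\|_1$, and that of $U_\varepsilon$ is at most $CN^{2/3}M$. The rest of $[0,1]$ contributes at most $\sqrt{2\delta}\,\|U\|_2\le CN^{2/3}M$ to $\|U\|_1$.
\end{proof}

\section{Algebraic rates of convergence}\label{SecAlg}

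Write $g=Q+R$. The next lemma shows that $R$ is one derivative better than $Q$. A tilde marks objects corresponding to another pair $(\tilde q,\tilde h)$.

\begin{lemma}\label{LemR}
Let $\|Q\|_{BV},\|\tilde Q\|_{BV}\le A$. Then $\|R'-\tilde R'\|_1\le C_A\|Q-\tilde Q\|_1$. If, moreover, $\tilde Q$ is a polynomial of degree at most $m$, $J\ge1$ and $J(m+1)\le N$, then
\begin{equation}\label{Rappr}
E_{N-1}(R')_1\le C_A\|Q-\tilde Q\|_1+2\sum_{j\ge J}\frac{A^{j+1}}{(j-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ solve \eqref{SL} with $\varphi(1)=0$, $\varphi'(1)=-1$. We have $(\varphi\tilde\psi'-\varphi'\tilde\psi)'=(\tilde q-q)\varphi\tilde\psi$. Integrating this and then integrating by parts, we obtain
\[
\F(\tilde g-g)=\tilde\psi(\omega,1)-\psi(\omega,1)=-\int_0^1(\tilde Q-Q)(\varphi\tilde\psi)'\,du .
\]
Therefore
\begin{equation}\label{Born}
\omega\F(\tilde R-R)=-\int_0^1(\tilde Q-Q)(u)\,Z(\omega,u)\,du,\quad Z=\omega\bigl[(\varphi\tilde\psi)'+e^{i\omega(2u-1)}\bigr].
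\end{equation}

Let $\mathfrak M$ be the algebra of functions $\omega\mapsto\int e^{i\omega t}\,d\mu(t)$, normed by the total variation of $\mu$. The functions $e^{i\omega t}$, $\cos\omega t$, $\sin\omega t$ and $\omega^{-1}\sin\omega t$, $|t|\le1$, have norm at most $1$. Iterate the equations
\begin{align*}
\tilde\psi(u)&=e^{i\omega u}+\tilde h\,\frac{\sin\omega u}\omega+\int_0^u\frac{\sin\omega(u-t)}\omega\,\tilde q(t)\tilde\psi(t)\,dt,\\
\varphi(u)&=\frac{\sin\omega(1-u)}\omega+\int_u^1\frac{\sin\omega(t-u)}\omega\,q(t)\varphi(t)\,dt .
\end{align*}
This shows that $\tilde\psi$ and $\varphi$ are bounded in $\mathfrak M$ by $C_A$, uniformly in $u$. The equations and their derivatives then give the same for $\omega\varphi$ and for
\begin{align*}
a_1&=\omega(\tilde\psi-e^{i\omega u}),&a_2&=\tilde\psi'-i\omega e^{i\omega u},\\
a_3&=\omega(\omega\varphi-\sin\omega(1-u)),&a_4&=\omega(\varphi'+\cos\omega(1-u)).
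\end{align*}
The leading terms in $Z$ cancel, and
\[
Z=a_4\tilde\psi-a_1\cos\omega(1-u)+ia_3e^{i\omega u}+a_2\,\omega\varphi .
\]
So \eqref{Born} has norm at most $C_A\|Q-\tilde Q\|_1$ in $\mathfrak M$. Up to a constant factor, this norm is the variation of $\tilde R-R$ extended by zero. The first claim follows.

If $\deg\tilde Q\le m$, then $(\V_{\tilde q}^j\tilde Q)(u,1-u)$ is a polynomial of degree at most $(j+1)(m+1)$. Both partial derivatives of $\V_{\tilde q}F$ are bounded by $A\|F\|_\infty$. By \eqref{Picard}, the derivative of this polynomial is thus at most $2A^{j+1}/(j-1)!$ for $j\ge1$. Approximating $R$ by the terms with $1\le j<J$ gives \eqref{Rappr}.
\end{proof}

We apply \eqref{Rappr} with $J=\lceil\log N\rceil$, $n=\lfloor N/(3J)\rfloor$, and $\tilde Q=Q_n$ from Lemma \ref{LemVP}. The sum in \eqref{Rappr} then decays faster than any power of $N$. Hence for every $\sigma>0$,
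\begin{equation}\label{gain}
E_N(Q)_1=O(N^{-\sigma})\quad\Longrightarrow\quad E_N(R')_1=O\bigl(N^{-\sigma}\log^\sigma N\bigr).
\end{equation}

\begin{theorem}\label{ThUpper}
Let $p\ge0$ be an integer. Suppose that $Q^{(p)}$ has bounded variation, which for $p=0$ is no restriction, and put $V(x)=\Var_{[0,x]}Q^{(p)}$. Then for all $N\ge N_0(p)$, $0<x\le b$ and $\omega\in\mathbb C$,
\begin{equation}\label{upper}
|\Delta_N(\omega,x)|\le C\,\frac{x^{p+1}\,(x+V(x))}{N^p\,(N+|\omega|x)}\,e^{|\im\omega|x},
\end{equation}
where $C$ depends only on $p$, $b$ and $\|Q\|_{BV}$. If $q\in W_1^p$, then for fixed $x$ the constant $C$ may be replaced by $o(1)$ as $N\to\infty$, uniformly in $\omega$.
\end{theorem}

\begin{proof}
Scale $[0,x]$ to $[0,1]$. The new $Q$ has $BV$ norm $O(x)$, and the variation of its $p$th derivative is $B=x^{p+1}V(x)$. By \eqref{Jackson}, $E_k(Q)_1\le CBk^{-p-1}$ for $k>p$, and $E_{N-1}(q)_1\le CBN^{-p}$.

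Choose $J$, $n$ and $\tilde Q$ as above, with $N$ so large that $J,n>p$. Then $\|Q-\tilde Q\|_1\le CBn^{-p-1}$. Since $A=O(x)$, the sum in \eqref{Rappr} is at most $Cx^{p+2}N^{-p-1}$. Hence
\[
E_{N-1}(g')_1\le E_{N-1}(q)_1+C(B+x^{p+2})(N^{-1}\log N)^{p+1}.
\]
Now \eqref{upper} follows from \eqref{DeltaF} and Theorem \ref{ThLin}. For $q\in W_1^p$, \eqref{Jackson} and the density of polynomials in $L_1$ give $E_N(q)_1=o(N^{-p})$, which proves the last claim.
\end{proof}

We turn to necessary and sufficient conditions. The part of $\Delta_N(\omega,b)$ that is linear in $(q,h)$ equals
\[
\Delta_N^0(\omega)=\sum_{n>N}i^n(2n+1)j_n(\omega b)\int_0^bQ(u)P_n(2u/b-1)\,du .
\]
For $b=1$ this is $\F(Q-S_NQ)$.

\begin{theorem}\label{ThAlg}
Let $q\in L_1(0,b)$, $\alpha>0$ and $l\in\{2,\infty\}$. Then
\[
\|\Delta_N(\cdot,b)\|_{L_l(\mathbb R)}=O(N^{-\alpha})\iff\|\Delta_N^0\|_{L_l(\mathbb R)}=O(N^{-\alpha}).
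\]
When these conditions hold, $\|\Delta_N(\cdot,b)-\Delta_N^0\|_{L_l(\mathbb R)}=O(N^{-\alpha-1/4})$.
\end{theorem}

\begin{proof}
Assume that $\|\F(f-S_Nf)\|_l=O(N^{-\alpha})$, where $f$ is either $g$ or $Q$. Then $E_N(f)_1=O(N^{-\sigma})$, with $\sigma=\alpha$ for $l=2$ and $\sigma=\alpha-2/3$ for $l=\infty$. The first case is Plancherel's theorem. The second is trivial if $\sigma\le0$. Otherwise it follows by applying Lemma \ref{LemInv} to $S_{2k}f-S_kf$ and summing over $k=N,2N,4N,\dots$.

We claim that $E_N(Q)_1=O(N^{-\max\{\sigma,1\}})$. The exponent $1$ holds by \eqref{Jackson}, so only the case $f=g$, $\sigma>1$ needs proof. If $E_N(Q)_1=O(N^{-\tau})$ with $\tau\ge1$, then \eqref{Jackson} and \eqref{gain} give
\[
E_N(Q)_1\le E_N(g)_1+CN^{-1}E_{N-1}(R')_1=O\bigl(N^{-\min\{\sigma,\tau+1/2\}}\bigr).
\]
Finitely many such steps prove the claim.

By \eqref{gain}, $E_N(R')_1=O(N^{-\sigma+1/12})$. Theorem \ref{ThLin} bounds the $L_l$ norm of $\Delta_N-\Delta_N^0=\F(R-S_NR)$ by $CN^{-\sigma+1/12-1+1/l}$. In both cases this is $O(N^{-\alpha-1/4})$, and the equivalence follows.
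\end{proof}

For $l=2$ the criterion is $E_N(Q)_2=O(N^{-\alpha})$. By \cite[Ch.~7]{DT} this means $\Omega_k(Q,t)=O(t^\alpha)$, where $k>\alpha$ and $\Omega_k$ is the Ditzian--Totik modulus of order $k$ in $L_2$.

\begin{proposition}\label{PrSharp}
Let $p\ge1$, and let $q^{(p-1)}$ be of bounded variation with a jump inside $(0,b)$. Then there are $c_0,L>0$ such that, for every large $N$, we have $|\Delta_N(\omega,b)|\ge c_0N^{-p-1}$ at some real $\omega$ with $N/L\le|\omega|\le LN$.
\end{proposition}

\begin{proof}
By Theorems \ref{ThUpper} and \ref{ThAlg} it suffices to consider $\Delta_N^0$. Theorem \ref{ThLin} gives
\begin{equation}\label{up0}
|\Delta_N^0(\omega)|\le CN^{-p}(N+|\omega|)^{-1},\qquad\omega\in\mathbb R,
\end{equation}
and hence $E_k(Q)_2\le C(k+1)^{-p-1/2}$.

Near the jump, the difference of $Q$ of order $p+1$ with step $t$ has size $t^p$ on an interval of length comparable to $t$. Thus $\Omega_{p+1}(Q,t)\ge c_1t^{p+1/2}$. For $M>N$, the inverse theorem \cite[Theorem 7.2.4]{DT} gives
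\[
c_1M^{-p-1/2}\le\frac C{M^{p+1}}\sum_{k\le M}(k+1)^pE_k(Q)_2\le\frac{CN^{1/2}}{M^{p+1}}+CE_N(Q)_2 .
\]
Taking for $M$ a large multiple of $N$, we get $\|\Delta_N^0\|_2^2=\pi E_N(Q)_2^2\ge c_2N^{-2p-1}$. By \eqref{up0}, the sets $|\omega|<N/L$ and $|\omega|>LN$ contribute at most $CL^{-1}N^{-2p-1}$ to this integral. For large $L$, half of it therefore comes from the remaining set, whose measure is at most $2LN$.
\end{proof}

\section{An integral equation for the kernel}\label{SecGL}

By scaling, $g_x$ and \eqref{rep} make sense for any complex segment $[0,x]$ on which $q$ is integrable. Put
\[
k=-2i\omega,\qquad\hat f(k)=\int_0^xf(u)e^{-ku}\,du,\qquad f^\vee(u)=f(x-u).
\]
Then \eqref{rep} gives
\begin{equation}\label{Lap}
e^{i\omega x}\psi(\omega,x)=e^{-kx}+\hat g_x,\qquad e^{i\omega x}\psi(-\omega,x)=1+\widehat{g_x^\vee}.
\end{equation}
Define the continuous function $r_x$ on $[0,x]$ by the Volterra equation
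\begin{equation}\label{Volt}
g_x(u)=r_x(u)+\int_0^ur_x(u-t)\,g_x(x-t)\,dt .
\end{equation}
For $\re kx\ge0$, the transform of a convolution on $[0,x]$ differs from the product of the transforms by $O(e^{-kx})$. Hence
\begin{equation}\label{ratio}
e^{i\omega x}\psi(\omega,x)=\hat r_x\,e^{i\omega x}\psi(-\omega,x)+O(e^{-kx}),\qquad\re kx\ge0 .
\end{equation}
By the Riemann--Lebesgue lemma, $e^{i\omega x}\psi(-\omega,x)\to1$ as $k\to\infty$ in this half-plane.

\begin{lemma}\label{LemTri}
Let $q$ be integrable on the sides of a possibly degenerate triangle with vertices $0,x_1,x_2$. Suppose that, for every $\omega$, the continuations of $\psi(\omega,\cdot)$ to $x_1$ along $[0,x_1]$ and along $[0,x_2]\cup[x_2,x_1]$ give the same value. Then
\begin{equation}\label{tri}
|\hat r_{x_1}(k)-\hat r_{x_2}(k)|\le C\max\{|e^{-kx_1}|,|e^{-kx_2}|\},\qquad k\in\mathbb C .
\end{equation}
\end{lemma}

\begin{proof}
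Choose $C_0>0$ so that $|e^{i\omega x_j}\psi(-\omega,x_j)|\ge1/2$ whenever $\re kx_j\ge C_0$. If $\re kx_j<C_0$ for some $j$, the maximum in \eqref{tri} is bounded below, and \eqref{tri} is trivial. Otherwise, by \eqref{ratio}, it suffices to estimate
\[
\frac{\psi(\omega,x_1)\psi(-\omega,x_2)-\psi(-\omega,x_1)\psi(\omega,x_2)}{\psi(-\omega,x_1)\psi(-\omega,x_2)} .
\]
By the hypothesis, the numerator is the value at $x_1$ of the solution on $[x_2,x_1]$ with Cauchy data $(0,2i\omega)$ at $x_2$. By \eqref{rep} with origin $x_2$, its modulus is at most $C\exp\frac12|\re k(x_1-x_2)|$. The modulus of the denominator is at least $\frac14\exp\frac12\re k(x_1+x_2)$. This gives \eqref{tri}.
\end{proof}

The hypothesis holds if $0<x_1<x_2\le b$. The Paley--Wiener theorem then shows that $r_{x_1}=r_{x_2}$ on $[0,x_1]$. So all the $r_x$ are restrictions of one function $r$. With $\gamma_x(t)=g_x(xt)$, $0\le t\le1$, equation \eqref{Volt} becomes
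\begin{equation}\label{GL}
(I-T_x)\gamma_x=r(x\,\cdot),\qquad(T_x\gamma)(t)=x\int_0^tr(x(t-\tau))\,\gamma(1-\tau)\,d\tau,
\end{equation}
and $Q(x)=\gamma_x(1)$.

\begin{lemma}\label{LemUniq}
For every $x\in[0,b]$ the operator $I-T_x$ is invertible in $C[0,1]$.
\end{lemma}

\begin{proof}
Since $T_x$ is compact and $T_0=0$, it suffices to prove injectivity for $x>0$. By scaling we may take $x=1$. Let $f=T_1f$, $\Phi=\F f$ and $\psi(\omega)=\psi(\omega,1)$. For $\im\omega\ge0$ we have
\[
e^{i\omega}\Phi(\omega)=\hat r\,e^{i\omega}\Phi(-\omega)+O(e^{2i\omega}).
\]
Together with \eqref{ratio}, this shows that $\Phi(\omega)\psi(-\omega)-\Phi(-\omega)\psi(\omega)$ is bounded in the upper half-plane. It is entire and odd, so it vanishes. Thus $\Phi/\psi$ is even.

For $\omega\ne0$ the solutions $\psi(\pm\omega,\cdot)$ are independent, so $\psi(\omega)$ and $\psi(-\omega)$ do not vanish together. Hence $\Phi/\psi$ has no pole at $\omega$. The solutions $\psi(0,\cdot)$ and $\partial_\omega\psi(0,\cdot)$ are also independent, so a pole at $0$ would be simple, which evenness excludes. Therefore $\Phi/\psi$ is entire. Finally, $\Phi(-\omega)/\psi(-\omega)\to0$ as $\omega\to\infty$ in $\im\omega\ge0$, and by evenness in the whole plane. So $\Phi=0$ and $f=0$.
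\end{proof}

\section{Geometric and subexponential rates of convergence}\label{SecGeo}

For $\rho>1$, let $D_\rho$ be the open ellipse with foci $0$ and $b$ whose semi-axes add up to $\rho b/2$.

\begin{definition}
The potential is \emph{monodromy-free} in $D_\rho$ if it agrees a.e.\ on $[0,b]$ with a function meromorphic in $D_\rho$, and all solutions of \eqref{SL}, for all $\omega$, are meromorphic in $D_\rho$. Let $\rho_*\in[1,\infty]$ be the supremum of such $\rho$, with $\rho_*=1$ if there is none.
\end{definition}

The condition on the solutions is local and explicit \cite[Proposition 3.3]{DG}. At each pole $z_0$ one must have, for some $m\in\mathbb N$,
\begin{equation}\label{DGc}
q(z)=\frac{m(m+1)}{(z-z_0)^2}+\sum_{j\ge0}q_j(z-z_0)^j,\qquad q_1=q_3=\dots=q_{2m-1}=0 .
\end{equation}

\begin{theorem}\label{ThGeo}
For every $q\in L_1(0,b)$ and $h\in\mathbb C$,
\[
\limsup_{N\to\infty}\E_N^{1/N}=\limsup_{n\to\infty}|\beta_n(b)|^{1/n}=\frac1{\rho_*}.
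\]
If $1<\rho<\rho_*$, then for all $N\ge1$, $0<x\le b$ and $\omega\in\mathbb C$,
\begin{equation}\label{geoest}
|\Delta_N(\omega,x)|\le\frac{C\rho^{-N}}{N+|\omega|x}\,e^{|\im\omega|x},
\end{equation}
with $C$ independent of $N$, $x$ and $\omega$.
\end{theorem}

\begin{proof}
Let $b=1$. The bound $|j_n|\le1$ on $\mathbb R$, and Lemma \ref{LemInv} applied to $S_ng-S_{n-1}g$, give
\begin{equation}\label{betaE}
\E_N\le2\sum_{n>N}|\beta_n(1)|,\qquad|\beta_n(1)|\le Cn^{3/2}(\E_{n-1}+\E_n).
\end{equation}
As $\E_N$ is bounded, the two upper limits coincide. By \cite[Theorem 9.1.1]{Sz}, their reciprocal is the parameter of the largest ellipse in which $g$ is holomorphic (it is $1$ if there is none). It remains to show that, for $D=D_\rho$, the following are equivalent:
\begin{itemize}
\item[(a)] $g$ extends holomorphically to $D$;
\item[(b)] $r$ extends holomorphically to $D$;
\item[(c)] $q$ is monodromy-free in $D$.
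\end{itemize}
We use that $D$ is convex, contains $0$, and is invariant under $u\mapsto1-u$. All integrals are taken along segments.

(a)$\Rightarrow$(b). The function $g^\vee$ is also holomorphic in $D$. So the series of successive approximations for $r$ in \eqref{Volt} converges locally uniformly in $D$.

(b)$\Rightarrow$(a). Let $1<\rho'<\rho$. Let $\mathcal A$ be the Banach space of functions holomorphic in $D_{\rho'}$ and continuous in its closure. For $x\in[0,1]$, formula \eqref{GL} defines an operator $T_x$ in $\mathcal A$ which depends continuously on $x$. It is compact, since $\|(T_x\gamma)'\|_\infty\le C\|\gamma\|_\infty$. By Lemma \ref{LemUniq} and the identity theorem, $I-T_x$ is injective in $\mathcal A$, and hence invertible. The solution of \eqref{GL} in $\mathcal A$ coincides with $\gamma_x$ on $[0,1]$, again by Lemma \ref{LemUniq}. For $x=1$ this proves (a). It also shows that $\gamma_x$ is bounded in $\mathcal A$ uniformly in $x\in[0,1]$.

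(b)$\Rightarrow$(c). Now $T_x$, $x\in D$, is a holomorphic family of compact operators in $C[0,1]$, and $T_0=0$. By the analytic Fredholm theorem \cite{Stb}, $(I-T_x)^{-1}r(x\,\cdot)$ is meromorphic in $D$. By Lemma \ref{LemUniq}, it equals $\gamma_x$ for $x\in[0,1]$. Thus $Q(x)=\gamma_x(1)$ and
\[
\psi(\omega,x)=e^{i\omega x}+x\int_0^1\gamma_x(t)e^{i\omega x(2t-1)}\,dt
\]
extend meromorphically to $D$, as does $\partial_\omega\psi$. Equation \eqref{SL} persists by analytic continuation. A basis of solutions is $\psi(\pm\omega,\cdot)$ for $\omega\neq0$, and $\psi(0,\cdot)$, $\partial_\omega\psi(0,\cdot)$ for $\omega=0$. This proves (c).

(c)$\Rightarrow$(b). Let $D^*$ be the set of $x\in D$ for which $[0,x]$ contains no pole of $q$. It is open and star-shaped, and it contains $[0,1]$ because $q$ is integrable there. The series \eqref{Picard} and the successive approximations for \eqref{Volt} show that $r(x):=r_x(x)$ is holomorphic in $D^*$. By Lemma \ref{LemTri} on each ray, $r_x=r$ on $[0,x]$.

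Every point of $D\setminus\{0\}$ lies inside a nondegenerate triangle $\Sigma\subset D$ with vertices $0,x_1,x_2$ whose sides avoid the poles. All solutions are single valued, so Lemma \ref{LemTri} applies to $\Sigma$. Let $\Gamma$ be the path from $x_2$ through $0$ to $x_1$, and put
\[
\mathcal C(z)=\int_\Gamma\frac{r(u)}{z-u}\,du .
\]
For large $z$, this is the Borel transform of the entire function $\int_\Gamma r(u)e^{ku}\,du$. By \eqref{tri}, the indicator diagram of that function corresponds to a subset of $[x_1,x_2]$. P\'olya's theorem \cite[\S5.3]{Boas} therefore gives a function $\mathcal C_1$, holomorphic in $\mathbb C\setminus[x_1,x_2]$, which equals $\mathcal C$ outside $\Sigma$.

The difference $\mathcal C-\mathcal C_1$ is holomorphic inside $\Sigma$. By the Sokhotski--Plemelj formula, it equals $\pm2\pi i\,r$ near the open side $(0,x_1)$. So the germ of $r$ at $0$ continues to the interior of $\Sigma$. Two such continuations agree, since a nonempty intersection of two open triangles with vertex $0$ is convex and has $0$ in its closure. Together they give a holomorphic function in $D$, equal to $r$ in $D^*$. This proves (b).

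Finally, let $\rho<\rho'<\rho_*$. The uniform bound for $\gamma_x$ in $\mathcal A$ and Bernstein's theorem on approximation of analytic functions give $E_{N-1}(\gamma_x')_1\le C\rho^{-N}$. Now \eqref{geoest} follows from Theorem \ref{ThLin}.
\end{proof}

The remaining scales include the Gevrey rates $\exp(-aN^\gamma)$, $0<\gamma<1$.

\begin{theorem}\label{ThSub}
Let $\Lambda$ be increasing and concave on $[0,\infty)$, with $\Lambda(0)=0$, $\Lambda(N)/\log N\to\infty$ and $\Lambda(N)/N\to0$. Then for every $q\in L_1(0,b)$,
\[
\liminf_{N\to\infty}\frac{-\log\E_N}{\Lambda(N)}=\liminf_{N\to\infty}\frac{-\log E_N(q)_1}{\Lambda(N)} .
\]
\end{theorem}

\begin{proof}
Both sides are nonnegative, and $\Lambda$ may be multiplied by a constant. So it suffices to show that one side is at least $1$ exactly when the other is.

The weights $w=e^{a\Lambda}$, $0<a<1$, are submultiplicative. Let $\W$ be the class of functions on $[0,1]$, with values in a Banach space, of the form
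\[
\sum_nU_n,\qquad\deg U_n\le n,\qquad\sum_nw(n)\|U_n\|_\infty<\infty\quad\text{for all }a<1 .
\]
Since $\Lambda(n)/\log n\to\infty$, powers of $n$ may be inserted in the last sum. By \eqref{poly}, the right-hand side is at least $1$ if and only if $q\in\W$, or equivalently $Q\in\W$. By \eqref{betaE} and $\E_N\le E_N(g)_2$, the left-hand side is at least $1$ if and only if $g\in\W$.

Let $q,Q\in\W$, and substitute their expansions into \eqref{Picard}. A term $\V_{U_{n_1}}\cdots\V_{U_{n_j}}U_{n_0}$ has degree at most $n_0+\dots+n_j+2j$ and modulus at most $\prod_i\|U_{n_i}\|_\infty/j!$. Submultiplicativity gives $g\in\W$.

Conversely, let $g\in\W$. The same argument applies to $r=\sum_j(-1)^j(g^\vee)^{*j}*g$, where $*$ is convolution on $[0,1]$, and gives $r\in\W$. Hence the functions $x\mapsto r(x\,\cdot)$ and $x\mapsto T_x$ belong to $\W$. After the substitution $x=(1+\cos\theta)/2$, membership of $F$ in $\W$ means that its Fourier coefficients satisfy $\|F\|_w=\sum w(|n|)\|F_n\|<\infty$ for all $a<1$.

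We need Wiener's lemma for $F=I-T_x$ (cf.\ \cite{BP}). We prove it with the modified weights of \cite{Po}. By Lemma \ref{LemUniq}, $F^{-1}$ exists and is smooth in $\theta$. So there is an operator-valued trigonometric polynomial $B$ with $\sum\|(I-BF)_n\|<1$. The weight $w_\varepsilon(n)=\min\{w(n),e^{\varepsilon n}\}$ is submultiplicative and equals $w(n)$ for large $n$. By dominated convergence, $\|I-BF\|_{w_\varepsilon}<1$ for small $\varepsilon$. Therefore $F^{-1}=(BF)^{-1}B$ has finite norm $\|\cdot\|_w$. By \eqref{GL}, $x\mapsto\gamma_x$ belongs to $\W$, and so does $Q(x)=\gamma_x(1)$.
\end{proof}

\section{Examples}\label{SecEx}

\begin{example}\label{ExStep}
Let $q$ be a nonconstant step function. Theorem \ref{ThUpper} and Proposition \ref{PrSharp} give $\E_N\asymp N^{-2}$, while \cite[Theorem 4.2]{KT26} gives $O(N^{-1})$. The proof of Proposition \ref{PrSharp}, with Theorem \ref{ThAlg}, shows that $E_N(g)_2\asymp N^{-3/2}$. So no estimate through the $L_2$ remainder of the kernel reaches the true order.
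\end{example}

\begin{example}
Let $q(x)=a/(x+d)^2$ with $d>0$. If $a$ is not of the form $m(m+1)$ with $m$ an integer, then \eqref{DGc} fails at $-d$, and
\[
\rho_*=z+\sqrt{z^2-1},\qquad z=1+2d/b .
\]
For the second Paine problem ($a=1$, $d=0.1$, $b=\pi$) we get $\rho_*\approx1.426$ and $\rho_*^{-83}\approx2\cdot10^{-13}$. This is consistent with the truncation $N=83$ used in machine precision in \cite[Example 7.3]{KNT}. If $a=m(m+1)$, then $\rho_*=\infty$, however small $d$ is. Explicit kernels for such potentials were obtained by Darboux transformations in \cite{KT13}.
\end{example}

\begin{example}
The potential $-m(m+1)\sech^2(x-a)$, $m\in\mathbb N$, is even about each of its poles and satisfies \eqref{DGc}. The Gelfand--Levitan potential $-2(\log\tau)''$, $\tau=1+x/2+\frac14\sin2x$, has the meromorphic solutions
\[
y_0-\frac{\cos x}{\tau(x)}\int_0^xy_0(t)\cos t\,dt+\frac{y_0'(0)\cos x}{(\omega^2-1)\tau(x)},\qquad-y_0''=\omega^2y_0,\quad\omega^2\ne1 .
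\]
By continuity of the monodromy, it is monodromy-free for $\omega^2=1$ as well. Both potentials are tested in \cite[Section 7]{KNT}, and for both $\rho_*=\infty$. Their NSBF converge faster than any geometric progression, uniformly in real $\omega$. Because of the poles, $E_N(q)_1$ and $\Delta_N^0$ decay only geometrically. So Theorems \ref{ThAlg} and \ref{ThSub} do not extend to the geometric scale.
\end{example}

\section{Conclusions}

For integrable potentials, the uniform convergence of the NSBF is characterized on the algebraic, subexponential and geometric scales. On the first two it is governed by a linear approximation problem for the potential. On the third it is governed by the monodromy of the equation. The estimates \eqref{upper} and \eqref{geoest} also show that the error of the unmodified series decays in $\omega$.

For algebraic rates in the uniform norm, the criterion is expressed through $\Delta_N^0$; we identify it with a classical smoothness class only in the $L_2$ norm. We have not determined the rate when $\rho_*=\infty$, and we have not treated the series for the derivatives of the solutions.

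\end{document}
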